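\documentclass{scrartcl}
\KOMAoptions{paper=letter}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Bot}{bot}

\title{Scoring Rules without Neutrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study voting rules for variable electorates that need not treat the alternatives symmetrically. Young's theorem characterizes scoring rules by anonymity, neutrality, reinforcement, and continuity, and it fails when neutrality is dropped. We show that participation can take the place of neutrality: a voting rule on rankings satisfies anonymity, reinforcement, continuity, participation, and a weak faithfulness condition if and only if it is a monotone scoring rule, where every ranking may have its own scores. For arbitrary ballots, we prove that it suffices instead of neutrality that every set of at most three alternatives is a possible outcome, and that three is optimal. This generalizes the theorems of Young and Myerson. Moreover, we obtain representations up to tie-breaking for rules that are not continuous.
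\end{abstract}

\section{Introduction}

One of the simplest ways to reach a collective decision is to let every ballot award points to the alternatives and to choose the alternatives with the most points. Such scoring rules include plurality, Borda's rule, and approval voting. Their prominence in social choice theory rests on the theorems of \citet{Smit73} and \citet{Youn75}: scoring rules are the only rules on rankings that satisfy anonymity (voters are treated equally), neutrality (alternatives are treated equally), reinforcement (common winners of two electorates are the winners of their union), and continuity (a huge electorate outweighs a small one). \citet{Myer95} extended this result to arbitrary ballots.

Neutrality, however, is often violated on purpose. Constitutions protect the status quo, committees give a head start to a default proposal, and a planner may weight projects by their costs. Scoring rules accommodate all of this, because the points that a ballot awards may depend on the identity of an alternative. Yet the classical proofs need neutrality. Reinforcement provides a separate linear comparison for every pair of alternatives, and it is symmetry that turns these comparisons into differences of a single score.

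This led \citet{Zwic08} to ask what becomes of the characterizations of Smith and Young in the absence of neutrality. He and \citet{Piva13} showed that reinforcement then yields the larger classes of mean neat rules and balance rules, which are defined by pairwise comparisons that need not come from scores. Pivato recovers scoring rules only by reintroducing a form of neutrality. To our knowledge, it has remained open whether standard voting axioms characterize the scoring rules themselves when no symmetry between the alternatives is assumed.

\paragraph{Contribution.} We answer this question affirmatively for every finite number of alternatives. Our main result replaces neutrality with participation, which demands that no voter benefits from abstaining. Specifically, a voting rule on rankings satisfies anonymity, reinforcement, continuity, participation, and weak faithfulness if and only if it is a monotone scoring rule (\Cref{thm:main}). Weak faithfulness only concerns elections with a single voter, whose first choice must be among the winners and whose last choice must not. Thus, a rule that satisfies these axioms assigns a utility function to every ranking and maximizes the sum of these utilities.

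We then allow arbitrary ballots and determine how much of neutrality the classical theorems need. It suffices that every set of at most three alternatives is the outcome of some election (\Cref{thm:ties}), whereas sets of at most two alternatives do not suffice. This contains the continuous case of Young's theorem and Myerson's theorem. It also yields a characterization of all scoring rules by an extension property (\Cref{cor:extension}).

Finally, we drop continuity and thereby cover resolute rules. If a sufficiently large majority always gets its favorite alternative, reinforcement and participation force a scoring rule with tie-breaking. If such majorities can instead enforce small sets of alternatives, participation is not needed, and we obtain a hierarchy of scoring rules (\Cref{thm:resolute}). Examples with four alternatives show that neither monotonicity nor Pareto efficiency can play the role of participation.

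\paragraph{Related work.} The papers closest to ours are those of \citet{Zwic08} and \citet{Piva13}. Zwicker shows that scoring rules in our sense coincide with mean proximity rules, and he characterizes the rational mean neat rules by reinforcement and a strong continuity condition. Pivato proves that the reinforcing rules are the balance rules and extends Myerson's theorem to scores in ordered groups. \citet{LaSh14} study mean proximity rules under neutrality.

Our proofs start from the separating hyperplane argument of \citet{Youn75}. \citet{Lede25} carries out this argument without neutrality when voters report intervals of a line. \Cref{lem:cells,lem:separation} follow Young and Lemmas~5 and~6 of Lederer, and \Cref{lem:signs} uses Lederer's technique of constraining a separating vector by applying a one-voter axiom to profiles near the hyperplane. On the line, only consecutive alternatives need to be compared. For unrestricted rankings all pairs matter, and the difficulty is to make their comparisons fit together.

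In decision theory, \citet{GiSc03} derive a score representation without symmetry for rules that output a complete ranking, assuming that every ordering of four alternatives occurs. We observe only the winners and need only triples, but we adapt their rescaling argument in \Cref{lem:scores}. Related questions for choice correspondences are considered in an unpublished manuscript of \citet{AsLe01}, which we have not consulted. \Cref{thm:main} may also be viewed as an ordinal counterpart of the theorem of \citet{Robe79}, in which incentive constraints on an unrestricted domain force the maximization of a weighted sum.

Geometrically, scoring rules correspond to power diagrams, and simple cell complexes in dimension at least three are power diagrams \citep{Davi59,Aure87}. We cannot use this directly because our cells partition only an orthant and need not form a cell complex. The hierarchies that arise in the latter case resemble those in the description of limits of point configurations by \citet{Sinh04}.

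\section{The Model}

Let $A$ be a finite set of $m\geq 2$ alternatives and $B$ a set of ballots. A \emph{profile} $R$ assigns a ballot $R_i\in B$ to each voter $i$ in a finite and non-empty set $N_R\subseteq\mathbb N$. A \emph{voting rule} $f$ maps every profile to a non-empty subset of $A$. It is \emph{resolute} if it always returns one alternative, and it \emph{refines} a rule $g$ if $f(R)\subseteq g(R)$ for all $R$. We write $R+R'$ for the union of two profiles with disjoint electorates and $\lambda R$ for $\lambda$ copies of $R$. We identify a ballot $b$ with a profile in which a single voter casts it.

A rule is defined \emph{on rankings} if $B$ is the set of all strict total orders on $A$. In this case, $x\succ_b y$ means that $b$ ranks $x$ above $y$, and $\Top(b)$ and $\Bot(b)$ denote the first and the last alternative of $b$.

\subsection{Participation}

Our central axiom rules out the no-show paradox \citep{Moul88}. Since outcomes are sets, we use the cautious comparison of \citet{Kell77}, as in \citet{BBGH19}. A voter with ranking $b$ \emph{prefers} a set $X$ to a set $Y$ if $x=y$ or $x\succ_b y$ for all $x\in X$ and $y\in Y$, and $x\succ_b y$ for at least one such pair.

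\begin{definition}[Participation]
A voting rule $f$ on rankings satisfies \emph{participation} if there are no profile $R$ and ranking $b$ such that a voter with ranking $b$ prefers $f(R)$ to $f(R+b)$.
\end{definition}

For resolute rules, this is Moulin's axiom. Our proofs only use that a voter with $x\succ_b y$ never turns the outcome $\{x\}$ into $\{y\}$ or $\{x,y\}$ by joining the election.

\subsection{Further Axioms}

\paragraph{Anonymity.} A rule is \emph{anonymous} if its outcome depends only on how often each ballot is cast.

\paragraph{Reinforcement.} A rule $f$ is \emph{reinforcing} if $f(R+R')=f(R)\cap f(R')$ whenever $R$ and $R'$ have disjoint electorates and this intersection is non-empty.

\paragraph{Continuity.} An anonymous rule $f$ is \emph{continuous} if, for all profiles $R$ and $R'$, there is $\lambda\in\mathbb N$ with $f(\lambda R+R')\subseteq f(R)$. This is a version of Myerson's overwhelming majority axiom.

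\paragraph{Weak faithfulness.} A rule $f$ on rankings is \emph{weakly faithful} if $\Top(b)\in f(b)$ and $\Bot(b)\notin f(b)$ for every ranking $b$.

\subsection{Scoring Rules}

Given a function $s\colon B\times A\to\mathbb R$, the total score of $x$ in $R$ is $s(R,x)=\sum_{i\in N_R}s(R_i,x)$.

\begin{definition}[Scoring rules]
A voting rule $f$ is a \emph{scoring rule} if there is a function $s$ such that $f(R)=\arg\max_{x\in A}s(R,x)$ for all profiles $R$. A scoring rule on rankings is \emph{monotone} if $s$ can be chosen such that, for every ranking $b$, we have $s(b,x)\geq s(b,y)$ whenever $x\succ_b y$, and $s(b,\Top(b))>s(b,\Bot(b))$.
\end{definition}

The scores of different ballots need not be related in any way. Examples of monotone scoring rules are plurality with a positive weight for each alternative, and Borda's rule with an extra half point per voter for the status quo.

We will also encounter rules that first choose between groups of alternatives and then within a group.

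\begin{definition}[Nested scoring rules]
Consider a rooted tree whose leaves are the alternatives and whose inner nodes have at least two children. Every node $c$ except the root has a function $s(\cdot,c)\colon B\to\mathbb R$, and siblings have different functions. The induced \emph{nested scoring rule} chooses $x$ if every node on the path from $x$ to the root, excluding the root, has maximal total score among its siblings.
\end{definition}

\section{Results}

We treat rankings in \Cref{sec:main}, arbitrary ballots in \Cref{sec:ties}, and rules without continuity in \Cref{sec:resolute}. The three theorems share one geometric argument, which we sketch once. Complete proofs are in \Cref{app:proofs}, and the examples are verified in \Cref{app:examples}.

\subsection{A Characterization of Monotone Scoring Rules}\label{sec:main}

\begin{theorem}\label{thm:main}
A voting rule on rankings satisfies anonymity, reinforcement, continuity, participation, and weak faithfulness if and only if it is a monotone scoring rule.
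\end{theorem}

\begin{proof}[Proof Sketch]
$(\impliedby)$ All five axioms follow directly from the additivity and monotonicity of the scores.

$(\implies)$ We view profiles as vectors that count the ballots. By reinforcement, the closure $C_x$ of the region in which $x$ wins is a convex cone, and any two cones $C_x$ and $C_y$ are separated by a vector $u^{x,y}$. We need vectors $s^x$ such that every $u^{x,y}$ is a positive multiple of $s^x-s^y$.

If $C_x$ and $C_y$ share a facet, participation implies that $u^{x,y}$ is non-negative on every ranking that puts $x$ above $y$. We apply this to rankings with prescribed first, second, and last alternatives. It follows that any two cones share a facet and that no facet of a cone is divided between two neighbors. An intersection theorem for convex sets then yields, for any three alternatives, a point that lies in exactly their three cones.

Near such a point, one of the three alternatives has to win, so their comparisons cannot form a cycle. We infer that $u^{x,y}$, $u^{y,z}$, and $u^{z,x}$ are positively dependent. Since no fourth cone contains the point, the vectors of any four alternatives span a space of dimension three. These two facts allow us to rescale all vectors simultaneously to differences of scores.
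\end{proof}

\begin{remark}\label{rem:twisted}
Participation cannot be omitted, nor can it be replaced with monotonicity (a winner remains a winner when it is moved up). Let $A=\{0,1,2,3\}$, let $n_i$ be the number of voters who rank $i$ first, and let $n=n_0+\dots+n_3$. Put $\sigma_i=5n_i-2n$ for $i\in\{1,2,3\}$, where these three indices are read cyclically. We choose $0$ if all $\sigma_i\leq 0$, and we choose $i\in\{1,2,3\}$ if
\[
\sigma_i\geq 0,\qquad \sigma_i\geq 2\sigma_{i+1},\qquad\text{and}\qquad 2\sigma_i\geq\sigma_{i-1}.
\]
This rule is monotonic and satisfies the other four axioms of \Cref{thm:main}, but it is not a scoring rule. Its shape is the twisted triangle known from non-regular subdivisions \citep{DRS10}.
\end{remark}

\begin{remark}\label{rem:null}
Weak faithfulness is needed even to conclude that $f$ is a scoring rule. In \Cref{rem:twisted}, count only the three rankings $i\succ 0\succ i+1\succ i+2$ and ignore all other ballots. The resulting rule satisfies anonymity, reinforcement, continuity, and participation, but it is not a scoring rule.
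\end{remark}

\subsection{A Characterization for Arbitrary Ballots}\label{sec:ties}

We now let $B$ be any set, finite or infinite. Ballots then carry no preferences, so we use a condition on the range of the rule.

\paragraph{Triple non-imposition.} A rule $f$ satisfies \emph{triple non-imposition} if, for every $T\subseteq A$ with $1\leq|T|\leq 3$, there is a profile $R$ with $f(R)=T$.

\begin{theorem}\label{thm:ties}
A voting rule that satisfies triple non-imposition is anonymous, reinforcing, and continuous if and only if it is a scoring rule. Its scores are unique up to replacing $s(b,x)$ with $\lambda s(b,x)+t(b)$ for some $\lambda>0$ and $t\colon B\to\mathbb R$.
\end{theorem}

For approval ballots or weak orders, triple non-imposition holds as soon as a single voter obtains exactly her set of favorite alternatives. \Cref{thm:main} is not a special case of \Cref{thm:ties}, because a monotone scoring rule with irrational scores may never produce a tie. Nevertheless, \Cref{thm:ties} describes all scoring rules in the following sense.

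\begin{corollary}\label{cor:extension}
A voting rule is a scoring rule if and only if it can be extended to a larger set of ballots such that the extension satisfies anonymity, reinforcement, continuity, and triple non-imposition.
\end{corollary}

\begin{proof}
$(\impliedby)$ The extension is a scoring rule by \Cref{thm:ties}, and so is its restriction.

$(\implies)$ For each $x\in A$, add a ballot that gives one point to $x$ and none to the other alternatives. Casting this ballot once for each $x\in T$ yields the outcome $T$. The other axioms hold by \Cref{lem:axioms}.
\end{proof}

\begin{remark}
\Cref{thm:ties} implies Myerson's theorem and the continuous case of Young's theorem. Suppose that the permutations of $A$ act on $B$, and that $f$ is anonymous, reinforcing, continuous, and neutral, i.e., $f(\pi R)=\pi f(R)$ for all permutations $\pi$. If $f$ always returns $A$, we give all alternatives score $0$. Otherwise, choose $R$ with $f(R)\neq A$ and $x\in f(R)$. For $z\in A$, let $R^z$ be the sum of the profiles $\pi R$ with $\pi(x)=z$. Reinforcement gives $f(R^z)=\{z\}$, and neutrality gives $f(\sum_{z}R^z)=A$. Hence, $z$ is not chosen for $R^{-z}=\sum_{w\neq z}R^w$, and $f(R^{-z})=A\setminus\{z\}$ by symmetry. Summing $R^{-z}$ over all $z\notin T$ yields any non-empty outcome $T\neq A$. Thus, \Cref{thm:ties} applies, and averaging the functions $s(\pi b,\pi x)$ over all $\pi$ makes the scores symmetric.
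\end{remark}

\begin{remark}
The number three is optimal. For the rule in \Cref{rem:twisted}, every non-empty set of at most two alternatives is a possible outcome.
\end{remark}

\subsection{Characterizations without Continuity}\label{sec:resolute}

Breaking ties typically destroys continuity. To cover resolute rules, we use two conditions on large majorities, which are instances of the qualified majority criteria of \citet{KoNe20}.

\paragraph{Supermajority criterion.} There is $\kappa<1$ such that $f(R)=\{x\}$ whenever more than $\kappa|N_R|$ voters rank $x$ first.

\paragraph{Mutual supermajority criterion.} There is $\kappa<1$ such that $f(R)\subseteq T$ whenever $1\leq |T|\leq 3$ and more than $\kappa|N_R|$ voters rank all members of $T$ above all other alternatives.

\begin{theorem}\label{thm:resolute}
Let $f$ be an anonymous and reinforcing voting rule on rankings.
\begin{enumerate}[label=(\arabic*)]
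\item If $f$ satisfies participation and the supermajority criterion, it refines a monotone scoring rule in which every ballot gives strictly the most points to its first alternative. Conversely, every such scoring rule has a resolute refinement that satisfies all of these axioms.
\item If $f$ satisfies the mutual supermajority criterion, it refines a nested scoring rule.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:nested}
Nesting is unavoidable in Statement (2). For $A=\{x,y,z\}$, choose $x$ if at least half of the voters rank it first. Otherwise, choose the majority winner between $y$ and $z$, with ties going to $y$. This rule satisfies the assumptions with $\kappa=\frac12$, but it refines no nested scoring rule whose tree has depth one.
\end{remark}

\begin{remark}\label{rem:pinwheel}
One might expect Pareto efficiency to suffice in Statement (2), but it does not, even for continuous rules. With the notation of \Cref{rem:twisted}, let $(\theta_1,\theta_2,\theta_3)=(\sqrt2,\sqrt3,\sqrt5)$ and $\tau_i=\theta_in_i-\theta_{i+1}n_{i+1}+n_0$ for $i\in\{1,2,3\}$. Choose $0$ if all $\tau_i>0$, and choose $i$ if $\tau_{i-1}<0<\tau_i$. This rule is resolute, anonymous, reinforcing, and continuous, and its winner is always ranked first by some voter. However, it refines no nested scoring rule.
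\end{remark}

\section{Conclusion}

We have shown that the characterization of scoring rules does not depend on symmetry between the alternatives. On rankings, participation and weak faithfulness can replace neutrality, and together with Young's other axioms they characterize the monotone scoring rules. For arbitrary ballots, it suffices that ties between up to three alternatives can occur. In both cases, the scores exist because any three winning regions meet at a point that lies in no other region.

Several questions remain. Our proof of \Cref{thm:main} uses the full domain of rankings, and it would be interesting to know on which smaller domains the result holds. Moreover, \Cref{thm:resolute} does not describe which ways of breaking ties preserve reinforcement. Finally, when the outcomes are committees or rankings, some pairs of outcomes typically cannot tie on their own, so different conditions will be needed.

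\appendix

\section{Proofs of the Theorems}\label{app:proofs}

We first check that scoring rules satisfy our axioms. We then derive separating vectors (\Cref{app:separation}), turn them into scores (\Cref{app:scores}), and analyze participation (\Cref{app:participation}). The theorems are deduced in \Cref{app:final}.

\subsection{Axiomatics of Scoring Rules}

\begin{lemma}\label{lem:axioms}
Every scoring rule is anonymous, reinforcing, and continuous. Every monotone scoring rule also satisfies weak faithfulness and participation.
\end{lemma}

\begin{proof}
Anonymity is clear. If some alternative maximizes both $s(R,\cdot)$ and $s(R',\cdot)$, the maximizers of the sum are exactly the common maximizers. This proves reinforcement. If $x\in f(R)$ and $y\notin f(R)$, then $s(\lambda R+R',x)>s(\lambda R+R',y)$ for all large $\lambda$, which proves continuity.

For monotone rules, weak faithfulness holds by definition. Suppose that a voter with ranking $b$ prefers $f(R)$ to $f(R+b)$, and choose $x\in f(R)$ and $y\in f(R+b)$ with $x\succ_b y$. We have $s(R,x)\geq s(R,y)$ and $s(b,x)\geq s(b,y)$, but $s(R+b,x)\leq s(R+b,y)$. Hence, all three inequalities are tight, so $y\in f(R)$ and $x\in f(R+b)$. This contradicts the definition of the voter's preference over sets.
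\end{proof}

\subsection{Derivation of Separating Vectors}\label{app:separation}

From here until \Cref{app:final}, the set $B$ is finite and $f$ is anonymous and reinforcing. We identify a profile with the vector that counts its ballots, and we write $e_b$ for the unit vector of a ballot $b$. Let $V=\mathbb R^B_{\geq0}$. Interiors are taken in $\mathbb R^B$, and $up$ denotes the scalar product of $u$ and $p$.

Reinforcement implies that $f(\lambda R)=f(R)$ for all $\lambda\in\mathbb N$. Thus, $f$ extends by scaling to all non-zero rational points of $V$, and this extension is reinforcing. Let $Q_x$ be the set of these points $p$ with $x\in f(p)$, and let $C_x$ be the closure of $Q_x$. For $p\in V$, we define
\[
F(p)=\{x\in A\colon p\in C_x\}.
\]
Since $Q_x$ is closed under addition and positive rational scaling, $C_x$ is a closed convex cone unless it is empty. These cones cover $V$, and $f(p)\subseteq F(p)$ for non-zero rational $p$. As the cones are closed, $F(q)\subseteq F(p)$ for all $q\in V$ sufficiently close to $p$. We use these facts without further mention.

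\begin{lemma}\label{lem:cells}
Every non-zero rational point in the relative interior of $C_x$ belongs to $Q_x$. If $f$ is continuous, then $f(p)=F(p)$ for all non-zero rational $p\in V$.
\end{lemma}

\begin{proof}
A non-zero point $p$ in the relative interior of $C_x$ is a positive combination of vectors in $C_x$ that form a basis of the span of $C_x$. Since $Q_x$ is dense in $C_x$, we can perturb these vectors so that they lie in $Q_x$. If $p$ is rational, the coefficients are the unique solution of a rational linear system. They are thus rational, and $p\in Q_x$.

Now let $f$ be continuous, let $p$ be a profile, and let $x\in F(p)$. By density and scaling, there is a profile $q$ in the relative interior of $C_x$. For every $\lambda\in\mathbb N$, the point $\lambda p+q$ lies in this relative interior as well, so $x\in f(\lambda p+q)$. Continuity gives $x\in f(p)$.
\end{proof}

We call $f$ \emph{non-degenerate} if, for every $x\in A$, there is $p\in V$ with $F(p)=\{x\}$. We write $u\sim u'$ if $u$ is a positive multiple of $u'$, and we call two non-zero vectors \emph{parallel} if they are linearly dependent. A non-zero vector $u$ \emph{separates} $C_x$ from $C_y$ if $up\geq 0$ on $C_x$ and $up\leq 0$ on $C_y$.

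\begin{lemma}\label{lem:separation}
Let $f$ be non-degenerate. Every $C_x$ has non-empty interior, and there are vectors $u^{x,y}=-u^{y,x}$ that separate $C_x$ from $C_y$ for all distinct $x,y\in A$. Moreover, the following claims hold for all distinct $x,y,z\in A$.
\begin{enumerate}[label=(\arabic*)]
\item $C_x=\{p\in V\colon u^{x,w}p\geq0\text{ for all }w\neq x\}$.
\item If $u^{x,y}$ and $u^{x,z}$ are parallel, then $u^{x,y}\sim u^{x,z}$.
\item The vectors $u^{x,y}$, $u^{y,z}$, and $u^{z,x}$ are not all parallel.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F(p)=\{x\}$, then $F$ equals $\{x\}$ on a neighborhood of $p$ in $V$. Thus, $\inte C_x\neq\emptyset$, and there is a rational point $p_x$ with $f(p_x)=\{x\}$. Suppose that $\inte C_x\cap\inte C_y\neq\emptyset$, and choose a rational point $p$ in this set. For small rational $\epsilon>0$, \Cref{lem:cells} gives $x\in f(p-\epsilon p_x)$ and $y\in f(p)$. However, reinforcement implies that $f(p)=f(p-\epsilon p_x)\cap f(\epsilon p_x)=\{x\}$. Hence, the interiors are disjoint, and the separating hyperplane theorem for convex cones yields the vectors $u^{x,y}$.

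Let $S$ be the right-hand side of Claim (1). It is closed and convex, and it contains $C_x$. A point $p\in\inte S$ satisfies $u^{x,w}p>0$ for all $w\neq x$, so it lies in no other cone and therefore in $C_x$. Taking closures proves Claim (1). Claim (2) holds because both vectors are positive on $\inte C_x$. If the vectors in Claim (3) were all parallel, Claim (2) would give $u^{x,y}\sim u^{x,z}\sim u^{y,z}\sim u^{y,x}=-u^{x,y}$, which is impossible.
\end{proof}

For non-degenerate $f$, we fix such vectors and let $H^{x,y}=\{p\in\mathbb R^B\colon u^{x,y}p=0\}$. Two alternatives $x$ and $y$ are \emph{adjacent} if $F(p)=\{x,y\}$ for some $p\in V$.

\begin{lemma}\label{lem:adjacent}
Let $f$ be non-degenerate and let $x\in A$.
\begin{enumerate}[label=(\arabic*)]
\item If $y$ is adjacent to $x$, there is an open ball $U\subseteq\inte V$ with center in $H^{x,y}$ such that $F(p)\subseteq\{x,y\}$ on $U$ and $F(p)=\{x,y\}$ on $U\cap H^{x,y}$. Every vector that separates $C_x$ from $C_y$ is a positive multiple of $u^{x,y}$.
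\item If $p\in V$ satisfies $u^{x,y}p\geq 0$ for all $y$ adjacent to $x$, then $p\in C_x$.
\item Let $y$ be adjacent to $x$, and let $Y=\{z\neq x\colon u^{x,z}\sim u^{x,y}\}$. Then $C_x\cap H^{x,y}\subseteq\bigcup_{z\in Y}C_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Claim (1):} Let $F(q)=\{x,y\}$, and let $W$ be the intersection of $\inte V$ with a small open ball around $q$, so that $F\subseteq\{x,y\}$ on $W$. The convex set $W$ contains interior points of both $C_x$ and $C_y$, so it meets $H^{x,y}$. Choose a ball $U\subseteq W$ with center in $H^{x,y}$. Points of $U$ with $u^{x,y}p>0$ are not in $C_y$ and hence in $C_x$. Likewise, those with $u^{x,y}p<0$ are in $C_y$. As the cones are closed, both contain $U\cap H^{x,y}$. Any separating vector is non-negative on the first half of $U$ and non-positive on the second, so it is a positive multiple of $u^{x,y}$.

For the other claims, call a point \emph{generic} if it does not lie on two different hyperplanes of the form $H^{w,z}$. The non-generic points form a finite union of subspaces of codimension two. By Claim (3) of \Cref{lem:separation}, $|F(r)|\leq2$ for every generic $r\in V$. A boundary point of $C_x$ in $\inte V$ lies in a second cone. Consequently,
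\begin{equation}\label{eq:generic}
\text{a generic boundary point of $C_x$ in $\inte V$ lies in $C_z\cap H^{x,z}$ for some $z$ adjacent to $x$.}
\end{equation}

\textbf{Claim (2):} Let $S\supseteq C_x$ be the set of all points in $V$ that satisfy the given inequalities. If $S\neq C_x$, the open set $(\inte S)\setminus C_x$ is non-empty and contains a generic point $p$. Together with $p$, each of our subspaces of codimension two spans a hyperplane. Choose $q\in\inte C_x$ outside these finitely many hyperplanes. Then the segment from $q$ to $p$ consists of generic points of $\inte S$, and it contains a boundary point $r$ of $C_x$. By \eqref{eq:generic}, $u^{x,z}r=0$ for some $z$ adjacent to $x$. This is impossible for $r\in\inte S$.

\textbf{Claim (3):} The convex set $\Phi=C_x\cap H^{x,y}$ contains $U\cap H^{x,y}$. Hence, it has non-empty interior in $H^{x,y}$ and meets $\inte V$, so its generic points in $\inte V$ are dense in $\Phi$. By \eqref{eq:generic}, each such point lies in $C_z\cap H^{x,z}$ for some $z\neq x$. Genericity gives $H^{x,z}=H^{x,y}$, so $z\in Y$. The claim follows because the cones are closed.
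\end{proof}

\subsection{Derivation of Scores}\label{app:scores}

The next lemma is the common core of our theorems. We write $s^c\in\mathbb R^B$ for the vector with entries $s(b,c)$.

\begin{lemma}\label{lem:scores}
Let $f$ be non-degenerate, and suppose that for every $T\subseteq A$ with $2\leq|T|\leq3$ there is $p_T\in V$ with $F(p_T)=T$.
\begin{enumerate}[label=(\arabic*)]
\item If $u^{x,y}\not\sim u^{x,z}$ for all distinct $x,y,z\in A$, there are vectors $s^x$ with $u^{x,y}\sim s^x-s^y$ for all distinct $x,y\in A$. In particular, $F(p)=\arg\max_{x\in A}s^xp$ for all $p\in V$.
\item In any case, $F$ coincides with a nested scoring rule on all profiles.
\end{enumerate}
\end{lemma}

\begin{proof}
By assumption, all pairs of alternatives are adjacent. We call a triple $\{x,y,z\}$ \emph{proper} if no two of the vectors $u^{x,y}$, $u^{y,z}$, $u^{z,x}$ are parallel.\medskip

\textbf{Step 1:} \emph{The three vectors of every triple $T=\{x,y,z\}$ span a plane. If $T$ is proper, then $\alpha_1u^{x,y}+\alpha_2u^{y,z}+\alpha_3u^{z,x}=0$ for some $\alpha_1,\alpha_2,\alpha_3>0$.}

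If $T$ is not proper, the claim follows from Claim (3) of \Cref{lem:separation}. So let $T$ be proper, and define $\phi(p)=(u^{x,y}p,\,u^{y,z}p,\,u^{z,x}p)$. We first observe that the convex cone $\phi(V)$ contains no strictly positive and no strictly negative vector. Indeed, suppose that $\phi(p)$ is such a vector. Since $\phi(p_T)=0$, we have $\phi(p_T+\epsilon p)=\epsilon\phi(p)$, so no member of $T$ is in $F(p_T+\epsilon p)$. This contradicts $F(p_T+\epsilon p)\subseteq T$ for small $\epsilon>0$.

By Claim (1) of \Cref{lem:adjacent}, there is a point in $C_x\cap C_y$ that lies neither on $H^{y,z}$ nor on $H^{z,x}$. Its image $g_1$ under $\phi$ has the sign pattern $(0,+,-)$. The other two pairs give vectors $g_2,g_3\in\phi(V)$ with the patterns $(-,0,+)$ and $(+,-,0)$. Choose $\lambda_1,\lambda_2>0$ such that the first two coordinates of $\lambda_1g_1+\lambda_2g_2+g_3$ vanish. If the third coordinate were positive, slightly increasing $\lambda_1$ and decreasing $\lambda_2$ would produce a strictly positive vector. If it were negative, the opposite changes would produce a strictly negative vector. Hence, $\lambda_1g_1+\lambda_2g_2+g_3=0$, and $\phi(V)$ contains the whole plane $E$ spanned by $g_1$, $g_2$, and $g_3$.

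If $\phi(V)$ had a point outside $E$, it would contain a closed half-space bounded by $E$. Every such half-space contains a strictly positive or a strictly negative vector, so $\phi(V)=E$. Let $\alpha$ be a normal vector of $E$. The sign patterns of $g_1$, $g_2$, and $g_3$ show that all entries of $\alpha$ have the same non-zero sign, which we may take to be positive. Since $V$ spans $\mathbb R^B$, we obtain the desired equation.\medskip

\textbf{Step 2:} \emph{The six vectors of any four alternatives $w,x,y,z$ do not lie in a plane.}

Otherwise, Step 1 shows that the vectors of $T=\{x,y,z\}$ span this plane, so all six vectors are orthogonal to $p_T$. Let $q\in\inte C_w$. Then $u^{w,t}(p_T+\epsilon q)>0$ for all $t\in T$ and $\epsilon>0$. Thus, no member of $T$ is in $F(p_T+\epsilon q)$, which is again impossible for small $\epsilon$.\medskip

\textbf{Step 3:} \emph{If $A'\subseteq A$ has at least two elements and all its triples are proper, there are vectors $s^x$ with $u^{x,y}\sim s^x-s^y$ for all distinct $x,y\in A'$.}

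Fix $a\in A'$. By Step 1, for distinct $x,y\in A'\setminus\{a\}$ there is a unique $r_{xy}>0$ with
\[
u^{x,y}\sim u^{x,a}-r_{xy}u^{y,a},
\]
and $r_{yx}=1/r_{xy}$. We also set $r_{xx}=1$. For distinct $x,y,z\in A'\setminus\{a\}$, the span of $u^{x,a}$, $u^{y,a}$, and $u^{z,a}$ contains all six vectors of $a,x,y,z$. By Step 2, these three vectors are linearly independent. With respect to this basis, the determinant of $u^{x,y}$, $u^{y,z}$, and $u^{z,x}$ is a positive multiple of $1-r_{xy}r_{yz}r_{zx}$, and it vanishes by Step 1. Hence, $r_{xy}r_{yz}=r_{xz}$ for all $x,y,z\in A'\setminus\{a\}$.

Fix $d\in A'\setminus\{a\}$, and define $s^a=0$ and $s^x=r_{dx}u^{x,a}$ for $x\neq a$. Then $s^x-s^a\sim u^{x,a}$, and
\[
s^x-s^y=r_{dx}\bigl(u^{x,a}-r_{xy}u^{y,a}\bigr)\sim u^{x,y}
\]
for distinct $x,y\neq a$. For $A'=A$, this proves Claim (1), where the formula for $F$ follows from \Cref{lem:separation}.\medskip

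\textbf{Step 4:} \emph{For every $A'\subseteq A$ with $|A'|\geq2$, there are a tree with leaf set $A'$ and vectors $s^c$ such that $u^{x,y}\sim s^c-s^{c'}$ whenever $c$ and $c'$ are siblings, $x$ is a leaf at or below $c$, and $y$ is a leaf at or below $c'$.}

We use induction on $|A'|$. If all triples in $A'$ are proper, Step 3 gives a tree of depth one. Otherwise, there are $x,y_0\in A'$ such that
\[
M=\{y\in A'\setminus\{x\}\colon u^{x,y}\sim u^{x,y_0}\}
\]
has at least two elements. We claim that $u^{w,y}\sim u^{w,z}$ for all $w\in A'\setminus M$ and distinct $y,z\in M$. This is clear for $w=x$. For $w\neq x$, the vectors $u^{x,w}$ and $u^{x,y_0}$ are not parallel, so they span a plane $P$. Step 1 for the triples $\{w,x,y\}$ and $\{w,x,z\}$ shows that $u^{w,y},u^{w,z}\in P$. If these two vectors were not parallel, Step 1 for $\{w,y,z\}$ would give $u^{y,z}\in P$, contradicting Step 2. Hence, they are parallel, and our claim follows from Claim (2) of \Cref{lem:separation}.

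Both $M$ and $(A'\setminus M)\cup\{y_0\}$ are smaller than $A'$ and have at least two elements, so the induction hypothesis gives a tree for each. In the second tree, we replace the leaf $y_0$ with the first tree, whose root inherits the vector of $y_0$. By our claim, the resulting tree has the required property.

Finally, consider the tree for $A'=A$. Siblings have different vectors because $u^{x,y}\neq0$. The induced nested scoring rule chooses $x$ for a profile $p$ if and only if $u^{x,y}p\geq0$ for all $y\neq x$. By \Cref{lem:separation}, this proves Claim (2).
\end{proof}

\subsection{Consequences of Participation}\label{app:participation}

In this subsection, $f$ is a rule on rankings. We write $u_b$ for the entry of a vector $u$ at the ranking $b$.

\begin{lemma}\label{lem:signs}
Let $f$ be non-degenerate and satisfy participation. If $x$ and $y$ are adjacent and $x\succ_b y$, then $u^{x,y}_b\geq0$.
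\end{lemma}

\begin{proof}
Suppose that $u^{x,y}_b<0$, and let $U$ be the ball from \Cref{lem:adjacent}. Moving through its center in direction $e_b$ crosses $H^{x,y}$ from the positive to the negative side. Hence, there are a rational point $p\in U$ and a rational number $t>0$ such that $p+te_b\in U$ and $u^{x,y}p>0>u^{x,y}(p+te_b)$. Choose $k\in\mathbb N$ such that $kp$ and $kt$ are integral, and consider the profiles $kp+je_b$ for $j=0,\dots,kt$. They are multiples of points in $U$, so all their outcomes are subsets of $\{x,y\}$. The first outcome is $\{x\}$ and the last one is $\{y\}$. At the first change, a voter with ranking $b$ thus turns $\{x\}$ into $\{y\}$ or $\{x,y\}$ by joining, which violates participation.
\end{proof}

To find points that lie in three cones, we use the following theorem of \citet{Klee51}: if $k\geq2$ closed convex sets in $\mathbb R^d$ have a convex union and any $k-1$ of them have a common point, then all of them have a common point.

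Call $(T,\rho)$ a \emph{frame} if $T\subseteq A$, $1\leq|T|\leq3$, and $\rho$ is a (possibly empty) ranking of $A\setminus T$. Let $\Delta(T,\rho)$ be the convex hull of the vectors $e_b$ such that $b$ starts with the members of $T$ in some order and continues with $\rho$.

\begin{lemma}\label{lem:klee}
If $\Delta(T,\rho)\subseteq\bigcup_{t\in T}C_t$ for every frame, then every set $\Delta(T,\rho)$ contains a point $p$ with $T\subseteq F(p)$.
\end{lemma}

\begin{proof}
We use induction on $|T|$, and the case $|T|=1$ is the assumption. For $|T|\geq2$, the sets $C_t\cap\Delta(T,\rho)$ with $t\in T$ are closed and convex, and their union is $\Delta(T,\rho)$. For $t\in T$, let $t\rho$ be the ranking that puts $t$ in front of $\rho$. Then $\Delta(T\setminus\{t\},t\rho)\subseteq\Delta(T,\rho)$, so by induction any $|T|-1$ of our sets have a common point. Klee's theorem completes the proof.
\end{proof}

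\begin{lemma}\label{lem:participation}
Let $f$ satisfy participation, and suppose that (a) $f$ is continuous and weakly faithful, or (b) $f$ satisfies the supermajority criterion. Then $F$ coincides with a monotone scoring rule on all profiles. In case (b), moreover, $F(e_b)=\{\Top(b)\}$ for all rankings $b$.
\end{lemma}

\begin{proof}
In case (a), $F$ and $f$ agree on profiles by \Cref{lem:cells}. The profile that contains every ranking with first alternative $x$ once has the outcome $\{x\}$, by reinforcement and weak faithfulness. In case (b), $f$ chooses $\{\Top(b)\}$ at all rational points close to $e_b$, so $F(e_b)=\{\Top(b)\}$. In both cases, $f$ is therefore non-degenerate, and
\begin{equation}\label{eq:faithful}
\Top(b)\in F(e_b)\quad\text{and}\quad\Bot(b)\notin F(e_b)\quad\text{for all rankings }b.
\end{equation}

\textbf{Step 1:} \emph{All pairs of alternatives are adjacent.}

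Suppose that $x$ and $z$ are not adjacent, and let $b$ rank $x$ first and $z$ second. Every alternative adjacent to $z$ is ranked below $z$. Thus, \Cref{lem:signs} and Claim (2) of \Cref{lem:adjacent} show that $z\in F(e_b)$. In case (b), this is a contradiction. In case (a), let $p$ contain each such ranking once. Both $x$ and $z$ are chosen for each of these rankings, and every other alternative is last in one of them. By reinforcement and \eqref{eq:faithful}, we get $F(p)=f(p)=\{x,z\}$, so $x$ and $z$ are adjacent after all.

Consequently, \Cref{lem:signs} applies to all pairs of alternatives.\medskip

\textbf{Step 2:} \emph{$u^{x,y}\not\sim u^{x,z}$ for all distinct $x,y,z\in A$.}

Suppose that $Y=\{z\neq x\colon u^{x,z}\sim u^{x,y}\}$ has at least two elements. Consider any ranking $b$ with $x$ in second place whose first alternative $y'$ and last alternative $z'$ both belong to $Y$. By \Cref{lem:signs}, $u^{x,y'}_b\leq0\leq u^{x,z'}_b$. As both vectors are positive multiples of $u^{x,y}$, it follows that $u^{x,y}_b=u^{x,y'}_b=0$. All alternatives other than $y'$ and $x$ are ranked below $x$. Hence, $u^{x,w}_b\geq0$ for all $w\neq x$, and $x\in F(e_b)$.

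In case (b), this is a contradiction. In case (a), let $p$ contain each such ranking once. Every member of $Y$ is last in one of these rankings, so reinforcement and \eqref{eq:faithful} give $x\in F(p)$ and $F(p)\cap Y=\emptyset$. Since $p\in H^{x,y}$, this contradicts Claim (3) of \Cref{lem:adjacent}.

By Steps 1 and 2, Claim (3) of \Cref{lem:adjacent} now states for all distinct $x,y\in A$ and all $p\in V$ that
\begin{equation}\label{eq:tie}
x\in F(p)\ \text{ and }\ u^{x,y}p=0\quad\implies\quad y\in F(p).
\end{equation}

\textbf{Step 3:} \emph{For every $T\subseteq A$ with $2\leq|T|\leq3$, there is $p_T\in V$ with $F(p_T)=T$.}

Consider any frame $(T,\rho)$ and any $p\in\Delta(T,\rho)$. By \Cref{lem:signs}, $u^{t,w}p\geq0$ for all $t\in T$ and $w\notin T$. If some $w\notin T$ belongs to $F(p)$, then $u^{t,w}p=0$, and \eqref{eq:tie} gives $t\in F(p)$. Thus, $F(p)$ always meets $T$, and \Cref{lem:klee} yields a point $p_\rho\in\Delta(T,\rho)$ with $T\subseteq F(p_\rho)$.

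Let $p_T$ be the sum of the points $p_\rho$ over all rankings $\rho$ of $A\setminus T$. Since the sets $C_t$ are convex cones, $T\subseteq F(p_T)$. Now let $w\notin T$. Choose $\rho$ with $w$ in last place, a ranking $b$ in the support of $p_\rho$, and $t=\Top(b)\in T$. By \eqref{eq:faithful} and \eqref{eq:tie}, $u^{t,w}_b>0$. Every ranking in the support of $p_T$ puts $t$ above $w$, so $u^{t,w}p_T>0$ and $w\notin F(p_T)$.\medskip

By Steps 2 and 3, Claim (1) of \Cref{lem:scores} applies. We obtain vectors $s^x$ with $u^{x,y}\sim s^x-s^y$ and $F(p)=\arg\max_x s^xp$, and we set $s(b,x)=s^x_b$. \Cref{lem:signs} gives $s(b,x)\geq s(b,y)$ whenever $x\succ_b y$, and \eqref{eq:faithful} gives $s(b,\Top(b))>s(b,\Bot(b))$.
\end{proof}

\subsection{Completing the Proofs}\label{app:final}

\begin{proof}[Proof of \Cref{thm:main}]
Monotone scoring rules satisfy the axioms by \Cref{lem:axioms}. Conversely, if $f$ satisfies them, then $F$ is a monotone scoring rule by case (a) of \Cref{lem:participation}, and $f=F$ on profiles by \Cref{lem:cells}.
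\end{proof}

\begin{proof}[Proof of \Cref{thm:ties}]
One direction is \Cref{lem:axioms}. For the other, we first assume that $B$ is finite. By \Cref{lem:cells}, $f=F$ on profiles. Thus, $f$ is non-degenerate, and there is a profile $p_T$ with $F(p_T)=T$ for every $T$ with $1\leq|T|\leq3$.

Suppose that $u^{x,y}\sim u^{x,z}$ for distinct $x,y,z$, and let $p=p_{\{x,y\}}+p_{\{x,z\}}$. Both summands lie in $H^{x,y}=H^{x,z}$, and reinforcement gives $F(p)=\{x\}$. For $q\in\inte C_y$ and $\epsilon>0$, we have $u^{x,y}(p+\epsilon q)<0$ and hence $x\notin F(p+\epsilon q)$. This is impossible for small $\epsilon$. Therefore, Claim (1) of \Cref{lem:scores} applies, and $f$ is a scoring rule for some $s$ with $u^{x,y}\sim s^x-s^y$.

Let $\hat s$ be another score function for $f$. The vector $\hat s^x-\hat s^y$ is non-zero because $\{x\}$ is an outcome, and it separates $C_x$ from $C_y$. By \Cref{lem:adjacent}, $\hat s^x-\hat s^y=\lambda_{xy}(s^x-s^y)$ for some $\lambda_{xy}=\lambda_{yx}>0$. For distinct $x,y,z$, the vectors $s^x-s^y$ and $s^y-s^z$ are linearly independent. Summing the equations for the three pairs thus gives $\lambda_{xy}=\lambda_{yz}=\lambda_{zx}$. Hence, all these factors coincide, which proves uniqueness.

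Finally, let $B$ be infinite, and let $B_0$ be a finite set of ballots that suffices to witness triple non-imposition. Fix distinct $a,d\in A$ and a profile $R_0$ over $B_0$ with $f(R_0)=\{d\}$. For every finite $B'$ with $B_0\subseteq B'\subseteq B$, the restriction of $f$ to $B'$ has exactly one score function with $s(\cdot,a)=0$ and $s(R_0,d)=1$. By uniqueness, these functions are restrictions of a single function on $B\times A$. It represents $f$ because every profile uses finitely many ballots, and it is the only representation with this normalization.
\end{proof}

\begin{proof}[Proof of \Cref{thm:resolute}]
\textbf{Statement (1):} The rule $f$ refines $F$, which has the stated form by case (b) of \Cref{lem:participation}. Conversely, take such a scoring rule and break ties by a fixed order. The resulting rule is anonymous and reinforcing. If it chooses $x$ for $R$ and $x\succ_b y$, then $x$ still precedes $y$ by score and tie-breaking in $R+b$, so participation holds. Let $\delta>0$ be the smallest lead that a ballot gives to its first alternative over another one, and let $D$ be the largest score difference on any ballot. The supermajority criterion holds for every $\kappa<1$ with $\kappa\delta\geq(1-\kappa)D$.

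\textbf{Statement (2):} Let $(T,\rho)$ be a frame and $p\in\Delta(T,\rho)$. At all rational points close to $p$, a share of more than $\kappa$ of the voters ranks $T$ on top, so $f$ chooses a subset of $T$. Hence, $F(p)\subseteq T$. By \Cref{lem:klee}, every $T$ with $1\leq|T|\leq3$ therefore equals $F(p_T)$ for some $p_T\in V$. In particular, $f$ is non-degenerate. By Claim (2) of \Cref{lem:scores}, $F$ is a nested scoring rule, and $f$ refines it.
\end{proof}

\section{Verification of the Examples}\label{app:examples}

\paragraph{\Cref{rem:twisted,rem:null}.} In both variants, $\sigma_1,\sigma_2,\sigma_3$ are linearly independent linear functions of the profile with $\sigma_1+\sigma_2+\sigma_3\leq0$. Define $h^{i,0}=\sigma_i$, $h^{i,i+1}=\sigma_i-2\sigma_{i+1}$, and $h^{y,x}=-h^{x,y}$. The rule chooses $x$ if and only if $h^{x,y}\geq0$ for all $y\neq x$.

There is always a winner. If $0$ does not win, one of the $\sigma_j$ is positive, so some $\sigma_{i+2}$ is negative. Then $i$ wins if $\sigma_i\geq2\sigma_{i+1}$, and $i+1$ wins otherwise. Moreover, if $x$ wins and $h^{x,y}=0$, then $y$ wins, too. Indeed, for $\{x,y\}=\{0,i\}$, we get $\sigma_i=0$ and $\sigma_{i-1},\sigma_{i+1}\leq 0$. For $\{x,y\}=\{i,i+1\}$, we get $\sigma_i=2\sigma_{i+1}\geq0$ and thus $\sigma_{i+2}\leq0$.

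This yields reinforcement: if $x$ wins in $R$ and $R'$, and $y\neq x$ wins in $R+R'$, then $h^{x,y}$ vanishes on both profiles, so $y$ wins in both. The reverse inclusion and continuity follow from linearity.

The counts $(n_i,n_{i+1},n_{i+2})=(1,0,0)$, $(1,1,1)$, $(4,3,3)$, and $(8,7,0)$ with $n_0=0$ give the outcomes $\{i\}$, $\{0\}$, $\{0,i\}$, and $\{i,i+1\}$, respectively. Thus, every singleton and every pair is an outcome. If the rule were a scoring rule, \Cref{lem:adjacent} would give $s^i-s^0=\lambda_i\sigma_i$ with $\lambda_i>0$, and $s^i-s^{i+1}\sim\sigma_i-2\sigma_{i+1}$. Hence, $\lambda_{i+1}=2\lambda_i$ for all $i$, and going around the cycle yields the contradiction $\lambda_1=8\lambda_1$.

In \Cref{rem:twisted}, a single voter obtains exactly her first choice. Moving a winner $x$ up never decreases $\sigma_x$ (if $x\neq0$) and never increases any other $\sigma_j$, so the rule is monotonic. In \Cref{rem:null}, the ranking $i\succ0\succ i+1\succ i+2$ contributes $(\sigma_i,\sigma_{i+1},\sigma_{i+2})=(3,-2,-2)$. It follows that $h^{x,y}(b)\geq0$ for every ranking $b$ with $x\succ_b y$. If additionally $x\in f(R)$ and $y\in f(R+b)$, then $h^{x,y}$ vanishes on $R$ and on $R+b$, so both alternatives win in both profiles. Participation follows as in \Cref{lem:axioms}.

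\paragraph{\Cref{rem:nested}.} The winning regions are defined by linear inequalities, so the rule is reinforcing, and the mutual supermajority criterion is immediate. By the proof of \Cref{thm:resolute}, all pairs are adjacent. For a tree of depth one, \Cref{lem:adjacent} would make both $s^x-s^y$ and $s^x-s^z$ multiples of $2n_x-n$, where $n_x$ counts the voters who rank $x$ first. Then $s^y-s^z$ could not be a positive multiple of the majority margin of $y$ over $z$, contrary to the same lemma.

\paragraph{\Cref{rem:pinwheel}.} Since $\tau_1+\tau_2+\tau_3=3n_0\geq0$, the $\tau_i$ are not all negative. If none of them is zero, there is hence exactly one winner. As $1,\theta_1,\theta_2,\theta_3$ are linearly independent over $\mathbb Q$, a profile has $\tau_i=0$ only if all voters rank $i+2$ first, in which case $i+2$ is the only winner. The winning regions are defined by strict linear inequalities, so the rule is reinforcing and continuous. If $0$ wins, then $3n_0=\tau_1+\tau_2+\tau_3>0$. If $i\neq 0$ wins, then $2\theta_in_i\geq\tau_i-\tau_{i-1}>0$. Thus, the winner is ranked first by some voter, which also shows that the rule is non-degenerate.

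At a point of $V$ with $n_0=n_{i+2}=0$ and $\theta_in_i=\theta_{i+1}n_{i+1}=1$, we have $(\tau_i,\tau_{i+1},\tau_{i+2})=(0,1,-1)$. Hence, $i$ and $i+1$ are adjacent, and $u^{i,i+1}\sim\tau_i$. If the rule refined a nested scoring rule, each $\tau_i$ would by \Cref{lem:adjacent} be a positive multiple of the score difference at the node where the paths to $i$ and $i+1$ split. For three leaves of a tree, these three differences either sum to zero or two of them are parallel. However, $\tau_1$, $\tau_2$, and $\tau_3$ are linearly independent.

\begin{thebibliography}{99}

\bibitem[Ashkenazi and Lehrer(2001)]{AsLe01}
G.~Ashkenazi and E.~Lehrer. Relative utility. Mimeo, Tel Aviv University, 2001.

\bibitem[Aurenhammer(1987)]{Aure87}
F.~Aurenhammer. A criterion for the affine equivalence of cell complexes in $\mathbb R^d$ and convex polyhedra in $\mathbb R^{d+1}$. \emph{Discrete \& Computational Geometry}, 2:49--64, 1987.

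\bibitem[Brandl et~al.(2019)]{BBGH19}
F.~Brandl, F.~Brandt, C.~Geist, and J.~Hofbauer. Strategic abstention based on preference extensions: Positive results and computer-generated impossibilities. \emph{Journal of Artificial Intelligence Research}, 66:1031--1056, 2019.

\bibitem[Davis(1959)]{Davi59}
C.~Davis. The set of non-linearity of a convex piecewise-linear function. \emph{Scripta Mathematica}, 24:219--228, 1959.

\bibitem[De~Loera et~al.(2010)]{DRS10}
J.~A. De~Loera, J.~Rambau, and F.~Santos. \emph{Triangulations: Structures for Algorithms and Applications}. Springer, 2010.

\bibitem[Gilboa and Schmeidler(2003)]{GiSc03}
I.~Gilboa and D.~Schmeidler. Inductive inference: An axiomatic approach. \emph{Econometrica}, 71(1):1--26, 2003.

\bibitem[Kelly(1977)]{Kell77}
J.~S. Kelly. Strategy-proofness and social choice functions without singlevaluedness. \emph{Econometrica}, 45(2):439--446, 1977.

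\bibitem[Klee(1951)]{Klee51}
V.~L. Klee. On certain intersection properties of convex sets. \emph{Canadian Journal of Mathematics}, 3:272--275, 1951.

\bibitem[Kondratev and Nesterov(2020)]{KoNe20}
A.~Y. Kondratev and A.~S. Nesterov. Measuring majority power and veto power of voting rules. \emph{Public Choice}, 183:187--210, 2020.

\bibitem[Lahaie and Shah(2014)]{LaSh14}
S.~Lahaie and N.~Shah. Neutrality and geometry of mean voting. In \emph{Proceedings of the 15th ACM Conference on Economics and Computation (EC)}, 2014.

\bibitem[Lederer(2025)]{Lede25}
P.~Lederer. Robust voting rules on the interval domain. arXiv:2509.04874, 2025.

\bibitem[Moulin(1988)]{Moul88}
H.~Moulin. Condorcet's principle implies the no show paradox. \emph{Journal of Economic Theory}, 45(1):53--64, 1988.

\bibitem[Myerson(1995)]{Myer95}
R.~B. Myerson. Axiomatic derivation of scoring rules without the ordering assumption. \emph{Social Choice and Welfare}, 12(1):59--74, 1995.

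\bibitem[Pivato(2013)]{Piva13}
M.~Pivato. Variable-population voting rules. \emph{Journal of Mathematical Economics}, 49(3):210--221, 2013.

\bibitem[Roberts(1979)]{Robe79}
K.~Roberts. The characterization of implementable choice rules. In J.-J. Laffont, editor, \emph{Aggregation and Revelation of Preferences}. North-Holland, 1979.

\bibitem[Sinha(2004)]{Sinh04}
D.~P. Sinha. Manifold-theoretic compactifications of configuration spaces. \emph{Selecta Mathematica}, 10:391--428, 2004.

\bibitem[Smith(1973)]{Smit73}
J.~H. Smith. Aggregation of preferences with variable electorate. \emph{Econometrica}, 41(6):1027--1041, 1973.

\bibitem[Young(1975)]{Youn75}
H.~P. Young. Social choice scoring functions. \emph{SIAM Journal on Applied Mathematics}, 28(4):824--838, 1975.

\bibitem[Zwicker(2008)]{Zwic08}
W.~S. Zwicker. Consistency without neutrality in voting rules: When is a vote an average? \emph{Mathematical and Computer Modelling}, 48(9--10):1357--1373, 2008.

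\end{thebibliography}
\end{document}
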